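# Computing Optimal Leakage Rates for Strategic Hyperproperties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Whether a scheduler avoids information leakage depends on the whole set of executions that it produces. Synthesis from such hyperproperties is undecidable, and HyperATL\* regains decidability by choosing a separate strategy for each quantified path. We keep the set-based question and make it quantitative. For every finite probabilistic concurrent game, every ω-regular specification and every finite family of attackers, we show that the leakage rates that a fully informed scheduler can achieve simultaneously are computable to any precision. Finite-state schedulers come arbitrarily close to these rates and can be synthesized. Leakage is measured as min-entropy capacity per step. The attackers may have incomparable and asynchronous views, may use distributed sending strategies, and may choose inputs adaptively. The theorem holds for randomized schedulers and, in deterministic games, for deterministic ones. The algorithm reduces the problem to a multi-dimensional energy parity game. We also show that the approximation error cannot be removed: in both settings it is undecidable whether rate zero is achievable.

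## 1 Introduction

Information-flow policies restrict how the executions of a system may differ from one another, and are therefore hyperproperties [10]. The basic example says that an observer who supplies the inputs $I$ and reads the outputs $O$ learns nothing about the other inputs. In HyperLTL it reads

$$\forall\pi_1.\ \forall\pi_2.\ \Box\Big(\bigwedge_{a\in I}a_{\pi_1}\leftrightarrow a_{\pi_2}\Big)\to\Box\Big(\bigwedge_{a\in O}a_{\pi_1}\leftrightarrow a_{\pi_2}\Big).$$

A designer wants to *enforce* such policies, by finding one scheduler whose executions satisfy all of them together with a functional specification. With two observers whose inputs are incomparable, this problem contains distributed synthesis and is undecidable [13, 26]. Beutner and Finkbeiner [6] point to this obstacle when they introduce HyperATL\*. Their logic avoids it by selecting a new strategy for each quantified path.

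A small example shows what is lost. In every step the environment supplies a secret bit $h$. In the next step the scheduler must output two bits with $o^1\oplus o^2=h$. Observer $j$ sees only $o^j$. For either observer, the path-wise policy of [6] holds: the scheduler can reproduce the values of $o^j$ on any reference path and adjust the other output. Yet every single deterministic scheduler leaks, in total, at least one bit per step to the two observers. A randomized scheduler can choose $o^1$ uniformly and leak nothing to either.

In this paper, we show that the question about a single scheduler has an algorithmic answer for arbitrary collections of observers, once we ask *how fast* information leaks.

**Leakage Rates.** An attacker consists of senders inside the system and a receiver with a partial view. After $n$ steps, the attacker has multiplied its chance of guessing a secret by at most some factor $N(n)$. The *leakage rate* is the exponential growth rate of $N(n)$. It is a standard measure of covert-channel bandwidth [23, 28]. A scheduler that faces $d$ attackers has a vector of $d$ rates, and lowering one rate may raise another.

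**Asynchronous Observers.** Views may erase steps, so a receiver need not know how much time has passed between two observations. Different receivers may erase different steps. We need no alignment of executions and no ordering among the views.

**Synthesis.** Given target rates $r$ and an error $\varepsilon>0$, our algorithm does one of two things. It constructs a finite-state scheduler that satisfies the specification with rates at most $r+\varepsilon$. Or it establishes that no scheduler, whatever its memory, satisfies the specification with rates at most $r$.

The algorithm cuts executions into blocks of length $T$. The difficulty is that an arbitrary scheduler may continue differently after each of exponentially many blocks. It may use this freedom to trade one attacker against another, or to remember a secret key. We show that the continuations can be merged into a number of classes that is polynomial in $T$, at a cost of $O(d\log T)$ bits per block to all attackers at once.

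**Scope.** The scheduler observes the whole history, as strategies in HyperATL\* do, and the specification must hold on all outcomes. A rate limits the leakage of a stream of secrets. It does not protect a single short secret. Our result concerns upper bounds on information flow and does not cover arbitrary hyperproperties.

**Contributions.** Our results are the following:

- We show that the optimal trade-offs between leakage rates are computable to any precision, for any finite family of attackers and any ω-regular specification.
- We show that finite-state schedulers are optimal up to any positive error, and we synthesize them.
- We extend the algorithm to trade-offs between leakage and slowdown.
- We prove that the exact problem is undecidable, for randomized and for deterministic schedulers.

## 2 Preliminaries

All logarithms have base 2.

**Concurrent Game Structures.** We use concurrent game structures [2] with probabilistic transitions. A game $\mathcal G$ has a finite set of states $S$, an initial state $s_0$, a finite set $M$ of at least two moves, and finitely many agents. One agent is the *scheduler*. The others form the set $\mathit{Env}$. For a state $s$, a scheduler move $a\in M$ and environment moves $b:\mathit{Env}\to M$, the game specifies a rational distribution $\delta(s,a,b)$ on $S$. The game is *deterministic* if all these distributions are point masses.

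A *step* is a tuple $e=(s,a,b,s')$ with $\delta(e):=\delta(s,a,b)(s')>0$. Let $E$ be the set of steps, and let $\mu=\min_{e\in E}\delta(e)$. A *history from $s$* is a finite sequence of consecutive steps that starts in $s$. The empty history is $\langle\rangle$.

A coalition with full information and shared randomness can be treated as one scheduler. The stages of [6] can be modelled by splitting each round into a fixed number of steps.

**Schedulers.** A scheduler $\sigma$ from $s$ maps each history from $s$ to a distribution on $M$. Unless stated otherwise, $s=s_0$. A scheduler is *pure* if it uses only point masses. It is *finite-state* if a finite automaton that reads the history determines its distributions, and these are rational. The *weight* of a history $h=e_1\cdots e_n$ with scheduler moves $a_1,\dots,a_n$ is

$$p_\sigma(h)=\prod_{i=1}^n\sigma(e_1\cdots e_{i-1})(a_i)\cdot\delta(e_i).$$

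An *outcome* is an infinite sequence of steps all of whose prefixes have positive weight.

The specification is a colouring of $S$ with natural numbers. A step has the colour of its target. A scheduler is *correct* if, on every outcome, the least colour that occurs infinitely often is even. LTL and other ω-regular specifications reduce to this form by a product with a deterministic parity automaton.

**Energy Parity Games.** A $d$-dimensional energy parity game is a turn-based game between Players 0 and 1 on a finite graph with coloured vertices and edge weights in $\mathbb Z^d$. Player 0 *wins* if she has a strategy and an initial credit $v\in\mathbb N^d$ such that every resulting play satisfies two conditions. The least colour that occurs infinitely often is even, and the sum of the weights on every prefix is at least $-v$ in every dimension.

**Theorem 1 ([9, 11]).** *For a game with $u$ vertices, $q$ colours and weights of absolute value at most $w\ge1$, the winner can be decided in time $(uw)^{\mathrm{poly}(d+q)}$. If Player 0 wins, then she wins with a finite-memory strategy, and such a strategy can be computed.*

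## 3 Leakage Rates

In this section we define attackers and state the main theorem.

**Definition 2.** An *attacker* consists of:

1. an observation function $\mathit{obs}_\xi:E\to X$ for each $\xi\in\mathit{Env}$, where $X$ is a finite set;
2. a function $\mathit{view}:E\to O\cup\{\bot\}$, where $O$ is a finite nonempty set;
3. a family $\mathcal F$ of subsets of $O$, called *menus*, whose union is $O$.

The view of a history is the sequence of the views of its steps, with all $\bot$ erased.

Menus describe the influence of the receiver. If she is passive, then $\mathcal F=\{O\}$. If she chooses an input $i$ and sees an output $o$, then $O$ consists of pairs $(i,o)$, and there is one menu for each $i$. For asynchronous inputs, the menu for $i$ consists of the input event $i$ and all output events.

**Semantics.** A *sender strategy* $\tau$ gives each $\xi\in\mathit{Env}$ a function $\tau_\xi:X^*\to M$. A history *follows* $\tau$ if, in every step, each $\xi$ plays the move that $\tau_\xi$ assigns to its earlier observations. Under $\sigma$ and $\tau$, a history has probability $p_\sigma(h)$ if it follows $\tau$, and probability $0$ otherwise.

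A *receiver strategy* is a function $\lambda:O^*\to\mathcal F$. A word $y\in O^*$ *follows* $\lambda$ if each of its letters lies in the menu that $\lambda$ assigns to the preceding letters.

**Definition 3.** The *leakage factor* and the *leakage rate* of $\sigma$ are

$$N(\sigma,n)=\max_\lambda\sum_{y\text{ follows }\lambda}\ \max_\tau\ \Pr\nolimits_{\sigma,\tau}[\text{the first $n$ steps have view }y],$$

$$\mathit{rate}(\sigma)=\limsup_{n\to\infty}\tfrac1n\log N(\sigma,n).$$

For a passive receiver, $\log N$ is the min-entropy capacity, also called maximal leakage, of the channel from sender strategies to views [8, 19]. It bounds the Shannon capacity and the multiplicative gain for every nonnegative gain function [4]. The outer maximum extends this to interactive receivers, as in [23]. The attacker's strategies may depend on $\sigma$.

We now fix $d\ge1$ attackers and use an index $j$ for notions that refer to attacker $j$. No relation between the attackers is assumed.

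**Theorem 4.** *There is an algorithm that takes a coloured game $\mathcal G$, $d$ attackers, a vector $r\in\mathbb Q^d$ and a rational $\varepsilon>0$, and returns one of the following two answers. The answer that it returns is true.*

- ***Yes***, *together with a correct finite-state scheduler $\sigma$ such that $N_j(\sigma,n)=O(2^{(r_j+\varepsilon)n})$ for all $j$.*
- ***No***: *no correct scheduler satisfies $\mathit{rate}_j(\sigma)\le r_j$ for all $j$.*

*If $\mathcal G$ is deterministic, there is also such an algorithm with pure schedulers in both answers. The choice between the answers takes time doubly exponential in the input size and $1/\varepsilon$.*

Running the algorithm on a grid gives the whole trade-off.

**Corollary 5.** *Given $\varepsilon>0$, one can compute a finite set $P\subseteq\mathbb Q^d$ and, for each $r\in P$, a correct finite-state scheduler with rates at most $r$, such that the following holds. For every correct scheduler $\sigma$, some $r\in P$ satisfies $r_j\le\mathit{rate}_j(\sigma)+\varepsilon$ for all $j$. The same is true for pure schedulers in deterministic games.*

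In particular, if a correct scheduler exists, then $\inf_\sigma\max_j\mathit{rate}_j(\sigma)$ over correct schedulers is a computable real number.

## 4 Examples of Leakage Requirements

We first relate leakage rates to exact information-flow policies, and then turn to asynchronous observers.

### 4.1 Information-Flow Policies

**Non-Deducibility on Strategies.** This policy requires that what a low agent $\xi_L$ sees is independent of the strategies of the other agents [18, 29]. It corresponds to leakage factor 1.

**Lemma 6.** *Suppose that the view of each step is a pair $(i,o)$, where $i$ is the move of $\xi_L$. Suppose also that $\xi_L$ observes exactly this view, and that there is one menu for each $i$. Then $N(\sigma,n)\ge1$. Equality holds for all $n$ if and only if, for each strategy of $\xi_L$, the distribution of views is independent of the strategies of the other environment agents.*

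The observation functions let us vary the power of the senders. They can be blind, fully informed, or a team with incomparable information.

**Arbitrary Architectures.** For a pure scheduler in a deterministic game, $N(\sigma,n)$ counts the views that are possible under one receiver strategy. In the setting of Lemma 6, it is always 1 exactly when the observer's outputs are determined by her inputs. Using one attacker per security level or per process, we can therefore describe security lattices and distributed architectures. Theorem 4 applies even when the architecture has an information fork [15].

**Secret Sharing.** Consider the example from the introduction, with passive receivers and a fully informed sender. Under a correct pure scheduler, the two views after $n+1$ steps determine $n$ secret bits. Hence $N_1(\sigma,n+1)\cdot N_2(\sigma,n+1)\ge2^n$, and the two rates sum to at least 1. Every pair $(x,1-x)$ with $0\le x\le1$ is attained: output $(h,0)$ in a fraction $x$ of the steps and $(0,h)$ in the others. The randomized scheduler attains $(0,0)$. The two versions of Theorem 4 therefore answer different questions.

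### 4.2 Asynchronous Observers

An observer who notices only changes of an output has view $\bot$ on all other steps. Asynchronous non-interference then implies rate zero.

**Lemma 7.** *If the distribution of the view of the entire infinite execution does not depend on $\tau$, then $N(\sigma,n)\le n+1$.*

One instance may contain several such observers, each for a different output, together with observers who see the timing. As in [6], we can let the scheduler stutter the system. It can then lower all rates simply by slowing the system down. Theorem 12 accounts for this by also bounding the fraction of stuttering steps.

## 5 Synthesis for Leakage Rates

This section describes the algorithm. The proofs are in Appendix B.

Suppose that a scheduler remembers only one of $K$ values at the end of each block of $T$ steps. Revealing that value costs $\log K$ bits, and the leakage of the blocks can then be added up. We must show that a value of $K$ polynomial in $T$ suffices.

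With one attacker and a pure scheduler, we could replace all continuations from a state by one that leaks least. With several attackers there is no least one. Instead we group the histories of a block into classes and *average* the continuations in each class. This is harmless if the classes are balanced in the sense of Lemma 9.

### 5.1 Attackable Sets

A *plan* from $s$ is a nonnegative multiple of $p_\sigma$, for a scheduler $\sigma$ from $s$. Plans from $s$ are closed under addition [21]. For a history $h$, the *residual* $p^h(g):=p(hg)$ is a plan from the last state of $h$. For a finite set $W$ of histories we write $p(W)=\sum_{h\in W}p(h)$. If all its histories end in the same state, we also write $p^W=\sum_{h\in W}p^h$.

Fix an attacker. A set $W$ of histories of the same length and from the same state is *attackable* if there are a receiver strategy $\lambda$ and sender strategies $(\tau_y)_{y\in O^*}$ such that, for every $h\in W$,

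$$\mathit{view}(h)\text{ follows }\lambda\qquad\text{and}\qquad h\text{ follows }\tau_{\mathit{view}(h)}.$$

Subsets of attackable sets are attackable. Singletons are attackable too, because the menus cover $O$ and the senders can play any fixed sequence of moves. For a plan $p$, put

$$N(p,n)=\max\{p(W)\mid W\text{ is an attackable set of histories of length }n\}.$$

Then $N(p_\sigma,n)=N(\sigma,n)$. The function $N(\cdot,n)$ is monotone, subadditive and positively homogeneous, and $N(p,0)=p(\langle\rangle)$.

When weights on histories of length $T$ are understood, $\|C\|$ denotes the largest weight of an attackable subset of $C$.

**Lemma 8.** *Let $p$ be a plan.*

*(a) Let $W$ be an attackable set of histories of length $T$ that end in the same state and have views of the same length. Put $W_y=\{h\in W\mid\mathit{view}(h)=y\}$. Then*

$$\sum_y N(p^{W_y},n)\le N(p,T+n).$$

*(b) Partition the histories of length $T$ with $p(h)>0$ into classes, each with a common last state. Suppose that each class $C$ has a plan $p_C$ with $p^h=p(h)\,p_C$ for all $h\in C$. Then*

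$$N(p,T+n)\le\sum_C\|C\|\cdot N(p_C,n).$$

### 5.2 Balanced Partitions

If a set $C$ is a union of $m$ attackable sets, then $m\|C\|$ is at least the weight of $C$. The next lemma produces classes for which the reverse inequality nearly holds, for all attackers simultaneously.

**Lemma 9.** *Let $H$ be a finite set of histories of the same length and from the same state, with positive weights $\beta$. Let $B\ge1$ be an integer with $\beta(H)\le2^{B-1}\min_{h\in H}\beta(h)$. Then $H$ can be partitioned into at most $B^{d+1}$ classes with the following property. For each class $C$ and each attacker $j$, there is a partition of $C$ into some number $m$ of $j$-attackable sets such that*

$$m\cdot\|C\|_j\le2B^d\,\beta(C).$$

### 5.3 The Block Game

For a block length $T\ge1$, define

$$D=T|M|,\qquad B=1+\lceil T\log(|E|D/\mu)\rceil,\qquad K=|S|^2B^{2d+1},$$

$$\Lambda=\lceil\log(24\,d\,B^d)\rceil,\qquad k_j=\lceil r_jT\rceil+\Lambda.$$

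We choose the least $T$ with

$$1+\Lambda+\log K\le\varepsilon T.\tag{1}$$

The left side grows logarithmically in $T$. Hence $T$ exists and is polynomial in the input size and $1/\varepsilon$.

A *block scheduler* $\beta$ from $s$ is a scheduler for $T$ steps whose probabilities are multiples of $1/D$. In the pure version of the algorithm, we allow only pure block schedulers. We write $\beta(h)$ for the weight of a history of length $T$, and $H(\beta)$ for the set of such histories with positive weight.

The *type* of a history of length $T$ consists of its last state, its least colour, and the lengths of its $d$ views. Since $T+1\le B$, there are at most $|S|^2B^d$ types.

The *block game* starts in $s_0$. A round from state $s$ proceeds as follows.

1. Player 0 chooses a block scheduler $\beta$ from $s$. She also chooses a partition of $H(\beta)$ into at most $K$ classes, each containing histories of a single type.
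2. Player 1 chooses a class $C$.
3. The round has the least colour of $C$, and weight $k_j-\lceil\log\|C\|_j\rceil$ in dimension $j$. The next round starts in the last state of $C$.

This is a finite energy parity game, and it can be constructed effectively. Player 0 always has a move, since she can partition by type.

**Proposition 10.** *If Player 0 wins the block game, then one can construct a correct finite-state scheduler with $N_j(\sigma,n)=O(2^{(r_j+\varepsilon)n})$ for all $j$. In the pure version, this scheduler is pure.*

**Proposition 11.** *If some correct scheduler has $\mathit{rate}_j(\sigma)\le r_j$ for all $j$, then Player 0 wins the block game. If $\mathcal G$ is deterministic and $\sigma$ is pure, she wins the pure version.*

For Proposition 11, Player 0 maintains a plan, which she replaces in each round by an average of residuals. The discounted future leakage of this plan serves as her energy level. Theorem 4 follows from the two propositions and Theorem 1.

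**Bounding the Slowdown.** Suppose that some steps are marked as *costly*, for example the stuttering steps. Let

$$\mathit{cost}(\sigma)=\limsup_{n\to\infty}\tfrac1n\max\{\text{number of costly steps in }h\mid |h|=n,\ p_\sigma(h)>0\}.$$

**Theorem 12.** *Theorem 4 remains true with an additional rational target $r_0$. A Yes answer then also guarantees $\mathit{cost}(\sigma)\le r_0+\varepsilon$, and a No answer refers to schedulers that also satisfy $\mathit{cost}(\sigma)\le r_0$.*

## 6 Lower Bounds for Exact Leakage Rates

Neither version of Theorem 4 holds with $\varepsilon=0$.

**Theorem 13.** *It is undecidable whether some correct scheduler has rate at most $0$ for all attackers. It is also undecidable whether $\inf_\sigma\max_j\mathit{rate}_j(\sigma)=0$, where $\sigma$ ranges over correct schedulers. Both statements hold in each of the following settings:*

*(a) randomized schedulers, one attacker with a passive receiver, and a trivial specification;*

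*(b) pure schedulers, deterministic games, two attackers, and a safety specification.*

Part (a) adapts the reduction from probabilistic automata of Fijalkow, Kiefer and Shirmohammadi [12]. Part (b) starts from distributed synthesis. In both cases we repeat the underlying instance forever, so that any unavoidable leak produces a positive rate. Appendix C gives the details.

## 7 Related Work

We know of no earlier algorithm that approximates optimal leakage rates over unrestricted schedulers for arbitrary families of observers.

**Synthesis from Hyperproperties.** Exact realizability is decidable for the linear fragment of universal HyperLTL, where the information is ordered, and undecidable in general [13]. This matches the boundary for distributed synthesis [15, 26]. HyperATL\* [6] gives decidable model checking for a rich path-wise logic. Our theorem treats fewer properties, but produces one scheduler for all executions and all observers. Quantitative hyperproperties of a given system are checked in [14].

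**Quantitative Information Flow.** The capacity of finite-state covert channels goes back to Millen [24]. Our leakage measure comes from [8, 19, 28], and its interactive form from Mestel [23]. Mestel decides whether a given deterministic system has logarithmic or linear flow, and poses probabilistic and multi-user systems as open problems. For a scheduler without influence, Theorem 4 approximates the linear rate in the presence of probabilities and several senders. It says nothing about the logarithmic regime.

Optimal defenders have been studied in one-shot leakage games [3], and for other secrecy objectives in Markov decision processes [20]. Optimal adaptive attackers are studied in [7].

**Entropy Games.** In entropy games [1, 5], a player minimizes a single growth rate that counts paths, and positional strategies are optimal. We control several growth rates, each of a different projection of the paths, together with a parity condition.

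**Techniques.** Paying a logarithmic price for the state at a block boundary is classical for finite-state channels [16]. Mixing behavioural strategies is due to Kuhn [21], and the greedy cover in Lemma 9 is a standard device [22]. The step that we believe to be new is the use of simultaneously balanced classes to merge the continuations of an arbitrary scheduler.

## 8 Conclusion

Enforcing information-flow policies with a single scheduler is undecidable. We have shown that the best achievable leakage rates are nevertheless computable to any precision, and that finite-state schedulers approach them. This holds with information forks, asynchronous views and randomization.

The algorithm is elementary but far from practical, and we have not implemented it. We leave open its optimal complexity, almost-sure specifications, and the corresponding question for Shannon capacity.

## References

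1. M. Akian, S. Gaubert, J. Grand-Clément, J. Guillaud. The operator approach to entropy games. *Theory Comput. Syst.* 63, 2019.
2. R. Alur, T. A. Henzinger, O. Kupferman. Alternating-time temporal logic. *J. ACM* 49, 2002.
3. M. S. Alvim, K. Chatzikokolakis, Y. Kawamoto, C. Palamidessi. Information leakage games. GameSec 2017.
4. M. S. Alvim, K. Chatzikokolakis, C. Palamidessi, G. Smith. Measuring information leakage using generalized gain functions. CSF 2012.
5. E. Asarin, J. Cervelle, A. Degorre, C. Dima, F. Horn, V. Kozyakin. Entropy games and matrix multiplication games. STACS 2016.
6. R. Beutner, B. Finkbeiner. A temporal logic for strategic hyperproperties. CONCUR 2021. Extended version in *Log. Methods Comput. Sci.* 19(2), 2023.
7. M. Boreale, F. Pampaloni. Quantitative information flow under generic leakage functions and adaptive adversaries. arXiv:1507.05766, 2015.
8. C. Braun, K. Chatzikokolakis, C. Palamidessi. Quantitative notions of leakage for one-try attacks. MFPS 2009.
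9. K. Chatterjee, M. Randour, J.-F. Raskin. Strategy synthesis for multi-dimensional quantitative objectives. *Acta Informatica* 51, 2014.
10. M. R. Clarkson, F. B. Schneider. Hyperproperties. *J. Comput. Secur.* 18, 2010.
11. T. Colcombet, M. Jurdziński, R. Lazić, S. Schmitz. Perfect half space games. LICS 2017.
12. N. Fijalkow, S. Kiefer, M. Shirmohammadi. Trace refinement in labelled Markov decision processes. *Log. Methods Comput. Sci.* 16(2), 2020.
13. B. Finkbeiner, C. Hahn, P. Lukert, M. Stenger, L. Tentrup. Synthesizing reactive systems from hyperproperties. CAV 2018.
14. B. Finkbeiner, C. Hahn, H. Torfah. Model checking quantitative hyperproperties. CAV 2018.
15. B. Finkbeiner, S. Schewe. Uniform distributed synthesis. LICS 2005.
16. R. G. Gallager. *Information Theory and Reliable Communication.* Wiley, 1968.
17. H. Gimbert, Y. Oualhadj. Probabilistic automata on finite words: decidable and undecidable problems. ICALP 2010.
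18. J. W. Gray III. Toward a mathematical foundation for information flow security. IEEE S&P 1991.
19. I. Issa, A. B. Wagner, S. Kamath. An operational approach to information leakage. *IEEE Trans. Inf. Theory* 66, 2020.
20. M. O. Karabag, M. Ornik, U. Topcu. Least inferable policies for Markov decision processes. arXiv:1809.06482, 2018.
21. H. W. Kuhn. Extensive games and the problem of information. In *Contributions to the Theory of Games II*, 1953.
22. L. Lovász. On the ratio of optimal integral and fractional covers. *Discrete Math.* 13, 1975.
23. D. Mestel. Quantifying information flow in interactive systems. CSF 2019.
24. J. K. Millen. Finite-state noiseless covert channels. CSFW 1989.
25. A. Paz. *Introduction to Probabilistic Automata.* Academic Press, 1971.
26. A. Pnueli, R. Rosner. Distributed reactive systems are hard to synthesize. FOCS 1990.
27. S. Schewe. Distributed synthesis is simply undecidable. *Inf. Process. Lett.* 114, 2014.
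28. G. Smith. On the foundations of quantitative information flow. FoSSaCS 2009.
29. J. T. Wittbold, D. M. Johnson. Information flow in nondeterministic systems. IEEE S&P 1990.

## A Additional Material for Sections 3 and 4

**Proof of Corollary 5.** There are at most $|E|^n$ histories of length $n$, each of weight at most 1. At least one has weight at least $(|M||S|)^{-n}$, and singletons are attackable. Hence all rates lie between $-\log(|M||S|)$ and $\log|E|$.

Cover this range by a rational grid of mesh $\varepsilon/2$, and apply Theorem 4 with error $\varepsilon/2$ to every grid vector. Let $P$ consist of the vectors with answer Yes, each increased by $\varepsilon/2$ in every coordinate. If we round the rates of a correct scheduler up to the grid, the answer for the resulting vector cannot be No. ∎

**Proof of Lemma 6.** Receiver strategies correspond to strategies of $\xi_L$. Fix such a strategy $\lambda$. If $y$ follows $\lambda$, then replacing $\tau_{\xi_L}$ by $\lambda$ cannot decrease the probability of $y$. Conversely, when $\xi_L$ plays $\lambda$, only views that follow $\lambda$ occur.

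Thus the sum in Definition 3 is the sum of the pointwise maximum of a family of distributions, indexed by the strategies of the other agents. Such a sum is at least 1. It equals 1 exactly when all the distributions coincide. ∎

**Proof of Lemma 7.** Let $\nu(y)$ be the probability that the entire view starts with $y$. For every $\tau$, the first $n$ steps have view $y$ with probability at most $\nu(y)$. For each of the lengths $0,\dots,n$, the values $\nu(y)$ sum to at most 1. ∎

## B Additional Material for Section 5

For completeness, we first verify that plans are closed under addition. Let $p_1,p_2$ be multiples of the weights of $\sigma_1,\sigma_2$. Whenever the denominator is positive, define

$$\sigma(h)=\frac{p_1(h)\,\sigma_1(h)+p_2(h)\,\sigma_2(h)}{p_1(h)+p_2(h)}.$$

Induction on the length of histories gives $p_1+p_2=(p_1+p_2)(\langle\rangle)\cdot p_\sigma$.

### B.1 Attackable Sets

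**Proof of Lemma 8(a).** Let $\lambda$ and $(\tau_y)$ witness that $W$ is attackable, and let $\ell$ be the common length of its views. For each view $y$ of $W$, choose an attackable set $U_y$ that attains $N(p^{W_y},n)$, with witnesses $\lambda^y$ and $(\tau^y_z)_z$. Put

$$Z=\{hg\mid h\in W,\ g\in U_{\mathit{view}(h)}\}.$$

Every view of a history in $Z$ splits uniquely as $yz$ with $|y|=\ell$. The receiver uses $\lambda$ for the first $\ell$ letters. After reading $y$, she uses $\lambda^y$ on the remaining letters. For the view $yz$, each sender uses $\tau_y$ for $T$ steps and then applies $\tau^y_z$ to its subsequent observations.

These strategies show that $Z$ is attackable. Therefore

$$N(p,T+n)\ge p(Z)=\sum_y p^{W_y}(U_y)=\sum_yN(p^{W_y},n).\qquad∎$$

**Proof of Lemma 8(b).** Let $Z$ be an attackable set of histories of length $T+n$, with witnesses $\lambda$ and $(\tau_u)_u$. Fix a class $C$, and define

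$$\alpha(y)=\max_\tau\ p(\{h\in C\mid\mathit{view}(h)=y,\ h\text{ follows }\tau\}),$$

$$\omega(z)=\max_\tau\ p_C(\{g\mid|g|=n,\ \mathit{view}(g)=z,\ g\text{ follows }\tau\}).$$

Consider the histories $hg\in Z$ with $h\in C$, $\mathit{view}(h)=y$ and $\mathit{view}(g)=z$. Here $h$ follows $\tau_{yz}$. For fixed $h$, the suffix $g$ follows the sender strategy that remains of $\tau_{yz}$ after the observations of $h$. Since $p(hg)=p(h)p_C(g)$, these histories have total weight at most $\alpha(y)\omega(z)$.

Moreover, $y$ follows $\lambda$, and $z$ follows the receiver strategy $u\mapsto\lambda(yu)$. For fixed $y$, the sum of $\omega(z)$ over such $z$ is at most $N(p_C,n)$. The sum of $\alpha(y)$ over all $y$ that follow $\lambda$ is at most $\|C\|$. Summing over the classes proves the claim. ∎

### B.2 Balanced Partitions

**Proof of Lemma 9.** Let $w=\min_{h\in H}\beta(h)$. We remove classes one at a time. Let $R\neq\emptyset$ be the part of $H$ that remains.

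For each attacker $j$, partition $R$ greedily into sets $W_1,W_2,\dots$, where $W_i$ is a $j$-attackable subset of $R\setminus(W_1\cup\dots\cup W_{i-1})$ of maximal weight. This process exhausts $R$, because singletons are attackable.

Each $W_i$ has weight between $w$ and $2^{B-1}w$. For $0\le k<B$, let *layer* $k$ be the union of the $W_i$ whose weight lies in $[2^kw,2^{k+1}w)$.

Consider a nonempty layer $Y$ with index $k$ that consists of $m$ sets. When the first of these sets was chosen, all of $Y$ was still available. By the greedy choice, $\|Y\|_j<2^{k+1}w$. Also $\beta(Y)\ge m2^kw$. Hence

$$m\|Y\|_j\le2\beta(Y)\le2\beta(R).$$

Choosing one layer for each attacker and intersecting them divides $R$ into at most $B^d$ cells. Let $C$ be a heaviest cell, so that $\beta(C)\ge\beta(R)/B^d$.

For attacker $j$, the cell $C$ lies in a layer $Y$. Intersecting the $m$ sets of $Y$ with $C$ partitions $C$ into at most $m$ attackable sets, and

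$$m\|C\|_j\le m\|Y\|_j\le2\beta(R)\le2B^d\beta(C).$$

We make $C$ a class and remove it from $R$.

Each removal multiplies the remaining weight by at most $1-B^{-d}$. After $B^{d+1}$ removals, the remaining weight is at most $e^{-B}\beta(H)<w$. So nothing remains. ∎

### B.3 Correctness Proof

**Restatement of Proposition 10.** *A win for Player 0 yields a correct finite-state scheduler with $N_j(\sigma,n)=O(2^{(r_j+\varepsilon)n})$, which is pure in the pure version.*

**Proof.** By Theorem 1, we can compute a finite-memory strategy that wins with some credit $v$. The scheduler $\sigma$ simulates this strategy. It executes the chosen block scheduler for $T$ steps, determines the class of the resulting history, and treats this class as the move of Player 1.

It stores only the memory of the strategy and the current unfinished block, so it is finite-state. It is pure if the block schedulers are pure.

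Every outcome of $\sigma$ induces a play that follows the winning strategy. The colour of each round is the least colour in the corresponding block. The outcome and the play therefore have the same least colour occurring infinitely often, so $\sigma$ is correct.

After a block, the behaviour of $\sigma$ depends on that block only through its class. We can therefore apply Lemma 8(b) repeatedly. For $0\le n<T$, using that $|E|^T$ bounds every leakage factor at horizon $n$, we get

$$N_j(\sigma,kT+n)\le|E|^T\sum_{C_1,\dots,C_k}\ \prod_{i=1}^k\|C_i\|_j.$$

The sum ranges over the at most $K^k$ sequences of classes that the strategy allows. The energy condition gives $\sum_i\log\|C_i\|_j\le k\,k_j+v_j$ for each of them. By (1), we have $k_j+\log K\le(r_j+\varepsilon)T$. Hence

$$N_j(\sigma,kT+n)\le|E|^T\,2^{v_j}\,2^{(r_j+\varepsilon)kT}.\qquad∎$$

**Restatement of Proposition 11.** *If a correct scheduler $\sigma$ has rates at most $r$, then Player 0 wins. If $\mathcal G$ is deterministic and $\sigma$ is pure, she wins the pure version.*

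**Proof.** Put $\rho_j=r_j+1/T$. For a plan $p$, define

$$V_j(p)=\sum_{n\ge0}2^{-\rho_jn}N_j(p,n).$$

The function $V_j$ is monotone, subadditive and positively homogeneous, and $V_j(p)\ge p(\langle\rangle)$. Since $\mathit{rate}_j(\sigma)<\rho_j$, the value $V_j(p_\sigma)$ is finite.

Let $W$ be a $j$-attackable set of histories of length $T$ and of a single type. Subadditivity and Lemma 8(a) give

$$V_j(p^W)\le\sum_yV_j(p^{W_y})\le2^{\rho_jT}V_j(p).\tag{2}$$

Player 0 maintains a plan $p$ from the current state with $p(\langle\rangle)=1$ and all $V_j(p)$ finite. In the pure version, $p$ is the weight function of a pure scheduler. Initially $p=p_\sigma$.

*Choosing the block scheduler.* Take a scheduler with weight function $p$, and round each of its distributions $x$ in the first $T$ steps as follows. First replace $x(a)$ by

$$\lfloor(1+1/T)\,x(a)\,D\rfloor/D.$$

These numbers sum to at least $1+1/T-|M|/D=1$. Then decrease them in steps of $1/D$, keeping them nonnegative, until their sum is 1. Point masses are unchanged by this procedure. The resulting block scheduler $\beta$ satisfies

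$$\beta(h)\le(1+1/T)^Tp(h)\le3p(h).$$

*Choosing the partition.* Every history in $H(\beta)$ has weight at least $(\mu/D)^T$, and the total weight is at most $|E|^T$. So Lemma 9 applies, with our value of $B$, to the histories of each type. This produces at most $|S|^2B^d\cdot B^{d+1}=K$ classes, and Player 0 plays this partition.

*Updating the plan.* Suppose that Player 1 chooses $C$. We construct a plan $p'$ with $p'(\langle\rangle)=1$ such that, for all $j$,

$$\|C\|_j\,V_j(p')\le12\,d\,B^d\,2^{r_jT}\,V_j(p).\tag{3}$$

In the randomized version, take the average

$$p'=\frac1{\beta(C)}\sum_{h\in C}\frac{\beta(h)}{p(h)}\,p^h.$$

Fix $j$, and let $W_1,\dots,W_m$ be the partition of $C$ from Lemma 9. Pointwise, $\beta(C)\,p'\le3\sum_ip^{W_i}$. By (2),

$$\beta(C)\,V_j(p')\le3m\,2^{\rho_jT}V_j(p).$$

Together with $m\|C\|_j\le2B^d\beta(C)$ and $2^{\rho_jT}=2\cdot2^{r_jT}$, this gives (3).

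In the pure version, all histories in $C$ have weight 1, so $\beta(C)=|C|$. A pure scheduler and a sender strategy determine a unique history of length $T$ in a deterministic game. Thus an attackable subset of $C$ contains at most one history for each view. Applying the second inequality of (2) to $W_1,\dots,W_m$ gives

$$\sum_{h\in C}V_j(p^h)\le m\,2^{\rho_jT}V_j(p).$$

Consequently, for each $j$, the average over $h\in C$ of

$$z_j(h)=\frac{\|C\|_j\,V_j(p^h)}{2^{\rho_jT}\,V_j(p)}$$

is at most $2B^d$. So some $h\in C$ has $\sum_jz_j(h)\le2dB^d$. The plan $p'=p^h$ is pure and satisfies (3).

*The energy condition.* Inequality (3) shows that $V_j(p')$ is finite. By the definition of $k_j$, it also gives

$$k_j-\lceil\log\|C\|_j\rceil\ \ge\ \log V_j(p')-\log V_j(p).$$

The right side telescopes along a play, and every maintained plan has $V_j\ge1$. The sum of the weights in dimension $j$ is therefore always at least $-\log V_j(p_\sigma)$.

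*The parity condition.* Let $C_1,C_2,\dots$ be the classes of a play, and let $p_k$ be the plan after $k$ rounds. In both versions, $p_{k+1}(g)>0$ implies that $p_k(hg)>0$ for some $h\in C_{k+1}$. Since $p_k(\langle\rangle)=1$, induction gives:

$$\text{for every }k\text{ there are }h_1\in C_1,\dots,h_k\in C_k\text{ with }p_\sigma(h_1\cdots h_k)>0.\tag{4}$$

These tuples form an infinite, finitely branching tree. By König's lemma, $\sigma$ has an outcome $h_1h_2\cdots$ with $h_i\in C_i$ for all $i$. This outcome satisfies the parity condition. The least colour of $h_i$ is the colour of round $i$, so the play satisfies the parity condition too. ∎

**Proof of Theorem 4.** Construct the block game and solve it by Theorem 1. To give it the required form, use one vertex for each state, each move of Player 0 and each class of such a move. Class vertices carry the colour of their class, and all other vertices carry the largest colour. Propositions 10 and 11 justify the answers Yes and No, respectively.

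The block length $T$ is polynomial in the input size and $1/\varepsilon$. There are exponentially many histories of length $T$, and hence at most doubly exponentially many block schedulers and partitions. Each value $\|C\|_j$ is rational. It can be computed in doubly exponential time by enumerating sender and receiver strategies up to depth $T$.

The game has $d$ dimensions, at most $|S|$ colours, and weights of at most exponential magnitude. The time bound now follows from Theorem 1. ∎

**Proof of Theorem 12.** Add the number of costly steps to the type of a history. This multiplies the number of types by at most $T+1\le B$. So we replace $K$ by $KB$, also in (1). Add one dimension in which a class with $x$ costly steps has weight $\lceil r_0T\rceil+1-x$. The arguments for the other dimensions and for the parity condition are unchanged.

If Player 0 wins, then the first $k$ blocks of every outcome of the constructed scheduler contain at most $k(r_0T+2)+O(1)$ costly steps, with a uniform constant. By (1), we have $2/T\le\varepsilon$. Hence the cost is at most $r_0+\varepsilon$.

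Conversely, suppose that $\mathit{cost}(\sigma)\le r_0$. Then there is a constant $v_0$ such that every history $h$ of positive weight has at most $(r_0+1/T)|h|+v_0$ costly steps. By (4), the first $k$ rounds of a play have the same total cost as some such history of length $kT$. The new energy level therefore never falls below $-v_0$. ∎

## C Additional Proofs for Section 6

Both reductions establish a dichotomy. Either some correct scheduler has leakage factor 1 for all attackers and all $n$, or a positive constant bounds $\max_j\mathit{rate}_j(\sigma)$ from below for all correct schedulers. This proves both statements of Theorem 13. In both reductions, the environment is one fully informed agent.

### C.1 Randomized Schedulers

It is undecidable whether a probabilistic automaton $\mathcal A$ with rational probabilities accepts some finite word with probability greater than $1/2$ [17, 25]. Let $\Sigma$ be its alphabet, and write $\mathcal A(w)$ for the acceptance probability of $w$.

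**The Game.** The game repeats the following round forever.

1. The environment chooses a bit $x$. The receiver sees only a start symbol.
2. Chance emits independent uniform symbols from $\Sigma\cup\{\#\}$ until it emits $\#$. The receiver sees these symbols. Let $w$ be the word before $\#$. If $x=0$, the game also simulates $\mathcal A$ on $w$, invisibly to the receiver.
3. The receiver sees an answer. If $x=0$, the answer is *yes* exactly when the simulated run accepts. If $x=1$, the scheduler chooses between the answer *no* and a fair coin toss between *yes* and *no*.

The receiver is passive, and every scheduler is correct.

**No Word Exceeds 1/2.** The scheduler chooses the coin toss with probability $2\mathcal A(w)$. The view of a round then has the same distribution for both values of $x$ and after every history. Hence $N(\sigma,n)=1$ for all $n$.

**Some Word Exceeds 1/2.** Let $\mathcal A(w_0)=1/2+\gamma$ with $\gamma>0$, and fix any scheduler. Let the environment use independent uniform bits $X=(X_1,\dots,X_n)$ in successive rounds. Let $Y$ be the view after $n$ steps.

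Put $Q(y)=\max_\tau\Pr_{\sigma,\tau}[Y=y]/N(\sigma,n)$. This is a distribution, and so

$$I(X;Y)\le\mathbb E\Big[\log\frac{\Pr[Y\mid X]}{Q(Y)}\Big]\le\log N(\sigma,n).$$

Let $F_i$ be the event that round $i$ shows $w_0$ and ends within the first $n$ steps. The words of the rounds are independent and identically distributed, whatever the bits and the scheduler are. Rounds have finite expected length. By Markov's inequality, there are constants $q,\alpha>0$ such that $\Pr[F_i]\ge q$ for all $i\le\alpha n$ and all sufficiently large $n$.

Given $F_i$ and $X_i=0$, the answer in round $i$ is *yes* with probability $1/2+\gamma$. Given $F_i$ and $X_i=1$, this probability is at most $1/2$. The event "$F_i$ holds and the answer is *yes*" is determined by $Y$. So the two conditional distributions of $Y$ given $X_i$ have total variation distance at least $q\gamma$.

By Pinsker's inequality, $I(X_i;Y)\ge\kappa$ for a constant $\kappa>0$ that does not depend on $\sigma$. Since the bits are independent,

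$$\log N(\sigma,n)\ge I(X;Y)\ge\sum_iI(X_i;Y)\ge\lfloor\alpha n\rfloor\,\kappa.$$

Every scheduler therefore has rate at least $\alpha\kappa$. ∎

### C.2 Pure Schedulers

We use the following undecidable problem [26, 27]. The input is a deterministic safety automaton over $I_1\times I_2\times O_1\times O_2$. The question is whether there are functions $f_j:I_j^*\to O_j$ such that, for all input sequences, the automaton avoids its rejecting sink when each $f_j$ computes output $j$ from the earlier inputs in $I_j$.

**The Game.** The states are those of the automaton. In each step, the scheduler chooses a pair of outputs. The environment simultaneously chooses either a pair of inputs or *reset*. A reset returns every state other than the rejecting sink to the initial state. The specification forbids the sink.

Attacker $j$ sees a pair in each step. Its first component is input $j$ or the reset symbol, and its second component is output $j$. There is one menu for each first component.

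**The Instance Is Realizable.** The scheduler applies $f_j$ to the inputs in $I_j$ since the last reset. It is correct. For each receiver strategy exactly one view of each length is possible, so both leakage factors are 1.

**The Instance Is Not Realizable.** By König's lemma, there is an $\ell$ such that every pair $(f_1,f_2)$ reaches the sink within $\ell$ steps on some input sequence.

Fix a correct pure scheduler. Let the environment play $k$ rounds, each consisting of $\ell$ independent uniform input pairs followed by a reset. Let $X_j$ and $Y_j$ be the sequences of first and second components seen by attacker $j$. Let $X_j^i$ and $Y_j^i$ be their parts in the first $\ell$ steps of round $i$. Let $Z^{<i}$ consist of all inputs of the earlier rounds.

Once $Z^{<i}$ is fixed, the outputs of round $i$ are functions of the inputs of that round, and each output depends only on earlier inputs. Suppose that $Y_j^i$ were a function of $X_j^i$ alone for both $j$. These two functions would define a pair $(f_1,f_2)$ that is safe for $\ell$ steps, which is impossible.

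Hence, for every value $z$ of $Z^{<i}$, the Shannon entropies satisfy

$$\sum_{j=1}^2H(Y_j^i\mid X_j^i,\ Z^{<i}=z)>0.$$

Only finitely many functions from the inputs to the outputs of a round exist. This sum is therefore at least a constant $\kappa>0$ that does not depend on the scheduler, on $i$ or on $z$.

For each fixed value of $X_j$, at most $N_j(\sigma,k(\ell+1))$ values of $Y_j$ are possible. Moreover, $Z^{<i}$ determines the outputs of the earlier rounds, and the inputs of later rounds are independent of the first $i$ rounds. The chain rule gives

$$\sum_{j=1}^2\log N_j(\sigma,k(\ell+1))\ \ge\ \sum_{j=1}^2H(Y_j\mid X_j)\ \ge\ \sum_{i=1}^k\sum_{j=1}^2H(Y_j^i\mid X_j^i,Z^{<i})\ \ge\ k\kappa.$$

Thus $\mathit{rate}_1(\sigma)+\mathit{rate}_2(\sigma)\ge\kappa/(\ell+1)$ for every correct pure scheduler. ∎
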